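\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rad}{rad}

\title{Chase-escape with death on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In chase-escape with death, mortal red particles spread through a graph and are pursued by blue particles. On trees the two can coexist even when red is much faster than blue. We prove that on $\Z^d$, for every $d\ge2$ and every positive death rate, coexistence is impossible unless red is strictly slower. Equal rates mark a threshold for small death rates $\rho$: blue follows a faster prey for a distance at most $\rho^{-1+o(1)}$, and a surviving slower prey for a distance at least $\exp(\rho^{-a})$.
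\end{abstract}

\maketitle

\section{Introduction}

\emph{Chase-escape with death} (CED) is a predator-prey model due to Beckman, Cook, Eikmeier, Hern\'andez-Torres and Junge \cite{ced}. Each site of a graph is white, red, blue or dead. A red site \emph{infects} each white neighbor at rate $\lambda$, turning it red. A blue site \emph{captures} each red neighbor at rate $1$, turning it blue. Red sites die at rate $\rho$. Blue and dead sites never change. The case $\rho=0$ is \emph{chase-escape} (CE).

The phase diagram on trees was found in \cite{ced}. On the $k$-ary tree, the two species coexist for some $\rho>0$ exactly when $\lambda$ lies strictly between the numbers $\lambda_c^\pm=2k-1\pm2\sqrt{k^2-k}$. The upper critical value $\lambda_c^+\sim4k$ is caused by death: a fast prey leaves the predator stranded among dead sites. The analysis rests on the independence of the branches of a tree. Here we ask what becomes of the upper critical value on lattices, where there is no such independence and no known monotonicity.

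\subsection{Results}

We work on $\Z^d$ with $d\ge2$. Initially the origin is red, an extra blue vertex $\mathfrak b$ is attached to it, and all other sites are white. Write $\R$ and $\B$ for the sets of sites of $\Z^d$ that are ever red and ever blue, and put
\[
A=\{|\R|=\infty\},\qquad B=\{|\B|=\infty\}.
\]
As in \cite{ced}, we speak of \emph{coexistence} if $P(B)>0$, of \emph{escape} if $P(A)>0=P(B)$, and of \emph{extinction} if $P(A)=0$. Let $\rho_c=\inf\{\rho>0\colon P(B)=0\}$.

On the tree of the same degree as $\Z^d$, coexistence persists until $\lambda$ is about $8d$. Our main result is that on the lattice it has ended before $\lambda$ reaches $1$.

\begin{thm}\label{thm:main}
For each $d\ge2$ there is $c_0>0$ such that $P(B)=0$ whenever
\begin{equation}\label{eq:region}
\rho>0\quad\text{and}\quad\lambda\ge1-c_0\rho^{2d}.
\end{equation}
In particular, $\rho_c=0$ for all $\lambda\ge1$, and $\rho_c\to0$ as $\lambda\uparrow1$.
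\end{thm}

The theorem covers equal rates, and even a slightly faster predator. It also allows us to describe the process in the region \eqref{eq:region}. Without blue, red is the SIR epidemic. Let $\kappa=\kappa(d)\in(0,\infty)$ be the critical value of $\lambda/\rho$ for this epidemic. When $\lambda>\kappa\rho$, let $\mu$ be the norm whose unit ball is its limit shape. Write $\tau(y)$ for the time at which $y$ turns red.

\begin{thm}\label{thm:shape}
Assume \eqref{eq:region}.
\begin{enumerate}[label=(\roman*)]
\item Escape occurs if $\rho<\lambda/\kappa$, and extinction occurs if $\rho>\lambda/\kappa$.
\item If $\rho<\lambda/\kappa$, then almost surely on $A$ we have $\tau(y)/\mu(y)\to1$ as $y\to\infty$ in $\R$. Moreover, in the coupling of Section~\ref{sec:sir}, $\R$ then omits only finitely many of the sites infected by the epidemic without blue.
\end{enumerate}
\end{thm}

Next we show that the value $1$ is not an artifact of the proof. Let $\rad\B=\sup\{\|x\|_\infty\colon x\in\B\}$.

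\begin{thm}\label{thm:range}
Fix $d\ge2$ and $\lambda>0$, and let $a=1/(6d+10)$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda>1$, there is $C$ such that $P\big(\rad\B>C\rho^{-1}\log(1/\rho)\big)\to0$ as $\rho\downarrow0$.
\item If $\lambda<1$, then $P\big(A,\ \rad\B<\exp(\rho^{-a})\big)\to0$ as $\rho\downarrow0$.
\end{enumerate}
\end{thm}

Part (ii) has content only if $P(A)$ does not vanish with $\rho$. We check this in high dimensions, without trying to optimize the dimension.

\begin{thm}\label{thm:high}
For all large $d$ and all $\lambda\in[1/2,1)$,
\[
\liminf_{\rho\downarrow0}P\big(\rad\B\ge\exp(\rho^{-a})\big)>0.
\]
\end{thm}

These results fall short of the full phase diagram. We expect that coexistence occurs when $\lambda$ is slightly less than $1$ and $\rho$ is small enough, but we do not prove this.

\subsection{Proof methods}

Theorem~\ref{thm:main} has two ingredients. The first is a speed limit for blue that holds however red behaves. Blue can enter a site only if its passage time is shorter than the lifetime of that site. So a chain of captures, read backwards, is an infection path of an SIR epidemic with rate $1$. This suffices when $\lambda>1$. To go further, we note that a slow step of blue gives red a lead, which the next site must also outlive. In the reversed epidemic this becomes an extra cause of death. Lemma~\ref{lem:compare} trades the extra deaths for a strict loss of speed.

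The second ingredient is that red attains the speed of the free epidemic. This is not automatic, since blue slows red wherever it stays close to the front. Each time red sets a distance record, it has a fixed chance to break away and then to spiral around the whole cluster ahead of blue. By L\'evy's zero-one law, this eventually happens if red survives. Blue then lags by a time proportional to the distance, and only finitely many sites live that long.

For Theorem~\ref{thm:range} we follow the time that a site spends red before it is captured. If this time is long, then the site has no blue near it when it is infected, and both colors move at their free speeds there. The waiting time therefore drifts up along a chain of captures when $\lambda>1$, and down along a chain of infections when $\lambda<1$.

\subsection{History and context}

Kordzakhia \cite{kordzakhia} found the critical rate of CE on regular trees. Durrett, Junge and Tang \cite{djt} studied CE on graphs with cycles, and discussed the conjecture that a strictly slower prey can survive on lattices. Simulations on $\Z^2$ appear in \cite{tkl,kgd}. In particular, Kumar, Grassberger and Dhar \cite{kgd} observed that the blue front detaches from the red front at $\lambda=1$. Theorem~\ref{thm:range} is a rigorous form of that transition in the presence of death. Related variants include distance-dependent rates on trees \cite{distance} and spontaneous conversion of red to blue \cite{conversion}. We know of no earlier result on the upper critical value for CED on $\Z^d$.

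We use the theory of the spatial SIR epidemic from \cite{kuulasmaa,cd,bgs,acs}, and we borrow several ideas. The site-by-site replacement in Section~\ref{sec:blue} is a version with passage times of Kuulasmaa's comparison method \cite{kuulasmaa}. Its conclusion is in the spirit of the strict inequalities of van den Berg and Kesten \cite{bk}. Breaking away at a record and encircling the slower species is the strategy of H\"aggstr\"om and Pemantle \cite{hp} for the two-type Richardson model; see \cite{aek} for recent progress on that model. Section~\ref{sec:high} combines a Kuulasmaa-type comparison with Kortchemski's time change for the complete graph \cite{kortchemski}.

\section{CED and the SIR epidemic}\label{sec:sir}

\subsection{Preliminaries}

Take independent exponential variables $r(x,y)$ of rate $\lambda$ and $b(x,y)$ of rate $1$ for each directed edge $(x,y)$, and $D(x)$ of rate $\rho$ for each site. There is also a variable $b(\mathfrak b,0)$. When $\rho=0$ we set $D\equiv\infty$. We say that $r(x,\cdot)$, $b(\cdot,x)$ and $D(x)$ are \emph{attached} to $x$.

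Let $\tau(x)$ and $\beta(x)$ be the times at which $x$ turns red and blue, with the value $\infty$ if this never happens. The process runs as follows.
\begin{itemize}
\item At time $\tau(x)+r(x,y)$, the site $x$ infects $y$ if $x$ is red and $y$ is white.
\item At time $\max(\beta(x),\tau(y))+b(x,y)$, the site $x$ captures $y$ if $y$ is red.
\item At time $\tau(x)+D(x)$, the site $x$ dies if it is red.
\end{itemize}
By the memoryless property this is CED. For $x\in\R$ put $L(x)=\beta(x)-\tau(x)\in(0,\infty]$. The rules give two implications for neighbors $x$ and $y$:
\begin{align}
r(x,y)<\min(D(x),L(x))\ &\Longrightarrow\ \tau(y)\le\tau(x)+r(x,y),\label{eq:red}\\
t:=\max(\beta(x),\tau(y))+b(x,y)<\tau(y)+D(y)\ &\Longrightarrow\ \beta(y)\le t.\label{eq:blue}
\end{align}
Suppose that $x\ne\mathfrak b$ captures $y$. Then $L(x)<D(x)$, $\beta(y)\ge\beta(x)+b(x,y)$, and $L(y)=b(x,y)+(\beta(x)-\tau(y))^+$. So \eqref{eq:red} yields
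\begin{equation}\label{eq:lag}
b(x,y)+\big(L(x)-r(x,y)\big)^+\le L(y)<D(y).
\end{equation}

For a self-avoiding path $\gamma=(x_0,\dots,x_n)$, write $b_i=b(x_{i-1},x_i)$ and $r_i=r(x_{i-1},x_i)$. Let $b(\gamma)=\sum b_i$ and $r(\gamma)=\sum r_i$. Put $\xi_1=0$ and $\xi_i=(b_{i-1}-r_i)^+$ for $i\ge2$. Call $\gamma$ \emph{admissible} if
\[
b_i+\xi_i<D(x_i)\qquad\text{for }1\le i\le n.
\]
A \emph{capture chain} is a path in $\Z^d$ in which each site captures the next. Every site of $\B$ ends a capture chain that starts at $0$. By \eqref{eq:lag}, capture chains are admissible.

\subsection{Properties of the epidemic}

Call the directed edge $(x,y)$ \emph{open} if $r(x,y)<D(x)$. Let $T(x,y)$ be the minimum of $r(\gamma)$ over open paths from $x$ to $y$, or $\infty$ if there is none. The epidemic without blue infects $y$ at time $T(0,y)$, and always $\tau(y)\ge T(0,y)$. Let $\CC$ be the set of sites that can reach infinitely many sites by open paths and can also be reached from infinitely many. Let $Q(x)$ be the supremum of $\|y-x\|_\infty$ over the endpoints $y$ of open paths from $x$ whose sites, except possibly the last, lie outside $\CC$.

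We rely on the following known facts.

\begin{thm}[\cite{bgs,cd,acs}]\label{thm:sir}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda<\kappa\rho$, then $\sum_yP(T(0,y)<\infty)<\infty$.
\item If $\lambda>\kappa\rho$, then $P(0\in\CC)>0$, almost surely $T(x,y)<\infty$ for all $x,y\in\CC$, and $Q(0)$ has finite moments of all orders.
\item If $\lambda>\kappa\rho$, there is a norm $\mu$ such that, almost surely, $T(0,y)/\mu(y)\to1$ as $y\to\infty$ through sites with $T(0,y)<\infty$.
\end{enumerate}
\end{thm}

Part (i) follows from the exponential decay proved in \cite{bgs}. Parts (ii) and (iii) are in \cite{acs} for $d\ge3$. For $d=2$ they come from \cite{cd}, where (ii) takes the form of open circuits around each site. When $\rho=0$ we have $\CC=\Z^d$, and (iii) is the shape theorem for first-passage percolation \cite{kesten86}. The norm $\mu$ is invariant under coordinate reflections, so it is nondecreasing in the absolute value of each coordinate.

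We need a version of (iii) in which both endpoints vary.

\begin{lemma}\label{lem:uniform}
Let $\lambda>\kappa\rho$ and $\eps\in(0,1)$. There are a random set $\GG\subseteq\CC$ and an almost surely finite $K$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $p\in\mathbb R^d$ there is $g\in\GG$ with $\mu(g-p)\le\eps\mu(p)+K$.
\item If $g\in\GG$ and $y$ can be reached from $\CC$, then $T(g,y)\le(1+\eps)\mu(y-g)+K$.
\item For all $x$ and $y$, $T(x,y)\ge(1-\eps)\mu(y-x)-\eps\mu(x)-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eps'=\eps/5$. Let $\GG$ consist of the sites $g\in\CC$ such that
\[
|T(g,y)-\mu(y-g)|\le\eps'\mu(y-g)+k\qquad\text{whenever }T(g,y)<\infty.
\]
By Theorem~\ref{thm:sir} we can fix $k$ with $P(0\in\GG)>0$, and (ii) holds with $K\ge k$. By the ergodic theorem, every sufficiently large dilate of a fixed cube meets $\GG$. Covering the unit sphere by finitely many small cubes gives (i), with $\eps'$ and some finite $K'$ in place of $\eps$ and $K$.

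By Theorem~\ref{thm:sir}(ii) and the Borel--Cantelli lemma, we may enlarge $K'$ so that an open path from any $x$ stays within $\mu$-distance $\eps'\mu(x)+K'$ of $x$ up to its first visit to $\CC$. Consider an optimal path from $x$ to $y$. If it misses $\CC$, the right side of (iii) is at most $0$ once $K\ge K'$. Otherwise let $x'$ be its first site in $\CC$, and choose $g\in\GG$ with $\mu(g-x)\le\eps'\mu(x)+K'$. Then $T(g,x')\le4\eps'\mu(x)+4K'+k$. Hence
\[
T(x,y)\ge T(g,y)-T(g,x')\ge(1-\eps')\mu(y-x)-5\eps'\mu(x)-5K'-2k.\qedhere
\]
\end{proof}

\section{Properties of blue paths}\label{sec:blue}

Fix $\rho>0$. Put $a_0=1/(128d^2)$, and define $\delta\in(0,1/4)$ by
\begin{equation}\label{eq:delta}
3\delta=\big(e^{-a_0/2}-e^{-a_0}\big)\,e^{-(2d-1+\rho)a_0}\Big[(1-e^{-a_0/8})(1-e^{-\rho a_0/4})\Big]^{2d}.
\end{equation}
Set
\begin{equation}\label{eq:lambda0}
\lambda_0=1-\tfrac18\delta e^{-\rho-2},\qquad\theta=1+\tfrac12\delta,\qquad
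\phi(t)=\max\big(\theta\min(t,a_0),\,(1-\delta)t\big).
\end{equation}
Thus $\phi$ slightly lengthens very short passage times and shortens long ones. Write $\phi(\gamma)=\sum\phi(b_i)$. Let $\gamma^-$ be $\gamma$ without its last step, and let $\gamma^*$ be $\gamma^-$ traversed backwards.

\begin{lemma}\label{lem:compare}
Let $\lambda,\lambda'\ge\lambda_0$. For any family of finite self-avoiding paths $\gamma$ of positive length, and any real numbers $t_\gamma$,
\begin{multline*}
P_{\lambda,\rho}\big(\text{some $\gamma$ is admissible and has }\phi(\gamma^-)\le t_\gamma\big)\\
\le P_{\lambda',\rho}\big(\text{some $\gamma^*$ is open and has }r(\gamma^*)\le t_\gamma\big).
\end{multline*}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the family is finite. We change the requirements on the paths one site at a time, never decreasing the probability that some path meets them.

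\emph{Step 1.} Take further independent exponential variables $D'(x,y)$ of rate $\rho$. We replace the requirement $b_i+\xi_i<D(x_i)$ by
\begin{equation}\label{eq:split}
b_i<D(x_i)\quad\text{and}\quad\xi_i<D'(x_{i-1},x_i).
\end{equation}
To make this change at a site $y$, condition on everything except $D(y)$ and $D'(\cdot,y)$. Consider the paths that meet all their other requirements. If one of them has no requirement at $y$, the change has no effect. Otherwise each has its own pair $(b_i,\xi_i)$ at $y$. The old requirements are nested, so the old conditional probability is the largest of the numbers $e^{-\rho(b_i+\xi_i)}$. Each path satisfies \eqref{eq:split} with probability $e^{-\rho(b_i+\xi_i)}$, so the new conditional probability is at least as large.

Now put $X(y)=\max_{z\sim y}\,[r(y,z)+D'(y,z)]$. For $i\ge2$, the second part of \eqref{eq:split} implies $b_{i-1}<X(x_{i-1})$. For an edge $e=(x,y)$ define
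\[
s(e)=\begin{cases}\phi(b(e)),&b(e)<\min(D(y),X(y)),\\ \infty,&\text{otherwise.}\end{cases}
\]
We have shown that the left side in the lemma is at most the probability that $\sum_{e\in\gamma^-}s(e)\le t_\gamma$ for some $\gamma$.

\emph{Step 2.} In an independent environment with rates $(\lambda',\rho)$, let $s'(x,y)=r(y,x)$ if $(y,x)$ is open, and $s'(x,y)=\infty$ otherwise. The right side in the lemma is the probability that $\sum_{e\in\gamma^-}s'(e)\le t_\gamma$ for some $\gamma$. The vectors $s(\cdot,y)$ are independent for different $y$, and so are the vectors $s'(\cdot,y)$. We replace the former by the latter, one $y$ at a time.

A self-avoiding path uses at most one of the $2d$ edges into $y$. Given the other vectors, our event is therefore either certain, or of the form $\{s(e)\le u_e\text{ for some $e$ into }y\}$ with $u_e\in[-\infty,\infty)$. Let $a_e$ be the largest $t\ge0$ with $\phi(t)\le u_e$, or $0$ if there is none. Put
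\[
G(\lambda,\mathbf a)=\int_0^\infty\rho e^{-\rho t}\Big(1-\exp\Big(-\lambda\sum_e\min(a_e,t)\Big)\Big)\,dt.
\]
After the replacement, the conditional probability is at least $G(\lambda',\phi(\mathbf a))\ge G(\lambda_0,\phi(\mathbf a))$. Before it, the conditional probability is $P(\sigma<\min(D(y),X(y)))$, where $\sigma=\min\{b(e)\colon b(e)\le a_e\}$ and $\min\emptyset=\infty$. So it remains to prove
\begin{equation}\label{eq:onesite}
P\big(\sigma<\min(D(y),X(y))\big)\le G(\lambda_0,\phi(\mathbf a)).
\end{equation}
Note that $P(\sigma<D(y))=G(1,\mathbf a)$.

Suppose first that $a_f>a_0$ for some $f$. Consider the event that $b(f)\in(a_0/2,a_0]$, that $D(y)$ and the other $b(e)$ exceed $a_0$, and that $X(y)\le a_0/2$. Since $\lambda\ge1/2$, it has probability at least $3\delta$ by \eqref{eq:delta}. On this event $X(y)<\sigma<D(y)$. The left side of \eqref{eq:onesite} is thus at most $G(1,\mathbf a)-3\delta$. On the other hand, $\phi(t)\ge(1-\delta)t$ and $1-e^{-x}$ is concave, so
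\[
G(\lambda_0,\phi(\mathbf a))\ge\lambda_0(1-\delta)G(1,\mathbf a)\ge G(1,\mathbf a)-2\delta.
\]

Suppose next that all $a_e\le a_0$. Then $\phi(\mathbf a)=\theta\mathbf a$ and $\Sigma:=\sum a_e\le1$. Compare the expressions in the outer parentheses of $G(\lambda_0,\theta\mathbf a)$ and $G(1,\mathbf a)$. Their difference is at least $-(1-\lambda_0)\Sigma$ for every $t$. For $t\ge1$ it equals $e^{-\Sigma}-e^{-\lambda_0\theta\Sigma}$, which is at least $e^{-2}\delta\Sigma/4$ because $1+\delta/4\le\lambda_0\theta\le2$. Hence
\[
G(\lambda_0,\theta\mathbf a)-G(1,\mathbf a)\ge\Sigma\big(\tfrac14\delta e^{-\rho-2}-(1-\lambda_0)\big)\ge0.
\]
This proves \eqref{eq:onesite} in both cases.
\end{proof}

When $\lambda>\kappa\rho$, say that \emph{blue has relative speed at most $v$} if, for each $\eps>0$, there is an almost surely finite $K$ such that
\begin{equation}\label{eq:speed}
b(\gamma)\ge\frac{\mu(y-x)}v-\eps\mu(y)-K\qquad\text{for all $x,y$ and all admissible $\gamma$ from $x$ to $y$.}
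\end{equation}

\begin{prop}\label{prop:slow}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\rho>0$ and $\lambda_0<\lambda\le\kappa\rho$, then $P(B)=0$.
\item If $\rho>0$ and $\lambda>\max(\lambda_0,\kappa\rho)$, or if $\rho=0$ and $\lambda>1$, then blue has relative speed at most $v$ for some $v<1$.
\end{enumerate}
\end{prop}

\begin{proof}
On $B$ there is an admissible path of length $n+1$ from $0$, for every $n$. Apply Lemma~\ref{lem:compare} with $\lambda'=\lambda_0$ and let $t_\gamma\to\infty$. This bounds $P(B)$ by the $P_{\lambda_0,\rho}$-probability that an open self-avoiding path of length $n$ ends at $0$. Since $\lambda_0<\kappa\rho$, Theorem~\ref{thm:sir}(i) and translation invariance show that only finitely many sites can reach $0$. Letting $n\to\infty$ gives (i).

For (ii), suppose first that $\rho>0$, and let $\eps\le\delta/8$. If $\gamma^-$ goes from $x$ to $y'$, put
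\[
t_\gamma=(1-\eps)\mu(y'-x)-\eps\mu(y')-k.
\]
Apply Lemma~\ref{lem:compare} to all paths, with $\lambda'=\lambda$. By Lemma~\ref{lem:uniform}(iii), the right side tends to $0$ as $k\to\infty$. So almost surely there is a $k$ such that $\phi(\gamma)\ge t_\gamma$ for all admissible $\gamma$.

Call an edge \emph{short} if $b(e)<2a_0$. The probability that some self-avoiding path of length $n$ ending at $y$ has at least $n/2$ short edges is at most $(2d)^n2^n(2a_0)^{n/2}=2^{-n}$. So almost surely there is a $k'$ such that this happens for no $y$ and no $n\ge(d+1)\log_2(2+\|y\|_\infty)+k'$. For paths shorter than this, the right side of \eqref{eq:speed} is negative once $K$ is large. For the other paths, the edges that are not short carry at least half of $b(\gamma)$. On these edges $\phi(t)=(1-\delta)t$, while $\phi(t)\le\theta t$ always. Therefore
\[
(1-\delta/4)\,b(\gamma)\ge\phi(\gamma)\ge t_\gamma.
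\]
This gives \eqref{eq:speed} with $v=1-\delta/8$ and with $2\eps$ in place of $\eps$.

If $\rho=0$, the weights $b(y,x)/\lambda$ have the same joint law as the weights $r(x,y)$. So Lemma~\ref{lem:uniform}(iii) gives \eqref{eq:speed} for every $v>1/\lambda$.
\end{proof}

\section{$\mu$ and CED}\label{sec:escape}

We now show that a predator with relative speed less than one has no lasting effect on a surviving prey.

\begin{prop}\label{prop:escape}
Let $\rho\ge0$ and $\lambda>\kappa\rho$. Suppose that blue has relative speed at most $v<1$. Then almost surely on $A$, $\tau(y)/\mu(y)\to1$ as $y\to\infty$ through sites with $T(0,y)<\infty$.
\end{prop}

\begin{proof}
Since $\tau(y)\ge T(0,y)$, only the upper bound needs proof. Fix $w\in(v,1)$. Let $E$ be the event that $\tau(y)\le\mu(y)/w^3$ for all but finitely many $y$ with $T(0,y)<\infty$. It suffices to show that $E$ holds almost surely on $A$.

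Let $U=\{x\colon\mu(x)\ge n\}$, and let $\mathcal F_n$ be generated by the variables attached to sites outside $U$. Let $\sigma_n$ be the first time that a site of $U$ turns red, and call that site $z$. Both are $\mathcal F_n$-measurable. We will find $c>0$, not depending on $n$, such that
\begin{equation}\label{eq:levy}
P(E\mid\mathcal F_n)\ge c\qquad\text{on }\{\sigma_n<\infty\}.
\end{equation}
All $\sigma_n$ are finite on $A$, so L\'evy's zero-one law then completes the proof.

Choose $\alpha\in(0,1/4)$ so that $1+\alpha\le1/w$ and
\begin{equation}\label{eq:alpha}
\frac{w-4\alpha}v-\alpha>(1+\alpha)(1+3\alpha).
\end{equation}
Then choose $\eps$ much smaller than $\alpha^2$, then $S$ large, and finally $\eta\in(0,1)$ small. None of these depends on $n$ or $z$. Below, $C$ denotes absolute constants.

\emph{Step 1: a modified environment.} Condition on $\mathcal F_n$. Put $\Lambda=\{x\in U\colon\mu(x-z)\le2S\}$. Let $F$ be the event that $r(x,\cdot)\le\eta$ and $b(\cdot,x)\ge1$ for all $x\in\Lambda$. Its probability is bounded below uniformly in $n$ and $z$.

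We realize the conditional law given $F$ as follows. Take an independent environment $(\hat r,\hat b,\hat D)$ on all of $\Z^d$. Use it for the variables attached to $U$, except that at sites of $\Lambda$ we set $r=\hat r\bmod\eta$ and $b=\hat b+1$. Then $r\le\hat r$, $b\ge\hat b$ and $D=\hat D$ on $U$. So a path in $U$ that is open in the hatted environment is open in the actual one. A path in $U$ that is admissible in the actual environment is admissible in the hatted one.

Apply Lemma~\ref{lem:uniform} and \eqref{eq:speed} to the hatted environment, with $z$ in the role of the origin. With probability at least $1/2$, both hold with $K\le\eps S$, and $\hat D>\eta$ on $\Lambda$. We may also assume $\eta|\Lambda|\le1$. We show that $E$ then occurs, which proves \eqref{eq:levy}.

\emph{Step 2: a bound for blue.} Suppose that $x\in U$ is captured. The final stretch in $U$ of its capture chain starts at a site $x_0$ with $\mu(x_0)\le n+\mu(e_1)$ and $\beta(x_0)\ge\sigma_n$. By \eqref{eq:speed},
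\begin{equation}\label{eq:bluebound}
\beta(x)-\sigma_n\ge\frac{\mu(x)-n}v-\eps\mu(x-z)-2\eps S\qquad\text{for all }x\in U.
\end{equation}

\emph{Step 3: a spiral.} Consider a site $y\in U\setminus\Lambda$ with $T(0,y)<\infty$. After its last visit to the finite set $U^c\cup\Lambda$, an open path from $0$ to $y$ is open in the hatted environment. Since all $\hat Q(x)$ are finite, all but finitely many such $y$ can be reached from $\hat\CC$ in the hatted environment. Fix one of these, far from the origin.

Put $s_*=(\mu(y)-\mu(z))/w$ and
\[
\Gamma(s)=(\mu(z)+ws)\,u(s),\qquad0\le s\le s_*.
\]
Here $u$ moves on the unit sphere of $\mu$. It equals $z/\mu(z)$ for $s\le S$, has $\mu$-speed at most $(1-w)/(\mu(z)+ws)$, and ends at $y/\mu(y)$. The integral of the speed bound diverges and $d\ge2$, so such a $u$ exists for every sufficiently distant $y$. The curve $\Gamma$ goes from $z$ to $y$ and is $1$-Lipschitz for $\mu$.

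Choose $S=s_0<\dots<s_m=s_*$ with $s_{i+1}/s_i\in[1+\alpha,1+3\alpha]$. For $i<m$, choose $g_i\in\hat\GG$ with $\mu(g_i-\Gamma(s_i))\le2\eps s_i$. Let $g_m=y$. Lemma~\ref{lem:uniform}(ii) gives
\begin{equation}\label{eq:piece}
\hat T(g_i,g_{i+1})\le s_{i+1}-s_i+C\eps s_i\le(1+\alpha)(s_{i+1}-s_i).
\end{equation}
Let $\pi_i$ be an optimal hatted path from $g_i$ to $g_{i+1}$. By the first inequality in \eqref{eq:piece} and Lemma~\ref{lem:uniform}(iii), each $x\in\pi_i$ satisfies
\[
\mu(x-\Gamma(s_i))\le(3\alpha+C\eps)s_i\le4\alpha s_i.
\]
Hence $\mu(x)-n\ge(w-4\alpha)s_i>0$ and $\mu(x-z)\le2s_i$. In particular $\pi_i$ lies in $U$, so it is open in the actual environment. By \eqref{eq:bluebound} and \eqref{eq:alpha},
\begin{equation}\label{eq:safe}
\beta(x)>\sigma_n+(1+\alpha)s_{i+1}\qquad\text{for all }x\in\pi_i.
\end{equation}

\emph{Step 4: red follows the spiral.} There is a path in $\Lambda$ from $z$ to $g_0$. Indeed, first increase the absolute values of the coordinates until reaching a site next to $\Gamma(S)$, which does not decrease $\mu$. Then go to $g_0$ while staying within distance $3\eps S$ of $\Gamma(S)$. At red sites of $\Lambda$ we have $r\le\eta<\min(D,L)$. So \eqref{eq:red} gives $\tau(g_0)\le\sigma_n+1$.

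Start at time $\sigma_n+1$ and add up the weights $r$ along $\pi_0,\pi_1,\dots$. By \eqref{eq:piece}, the total at the end of $\pi_i$ is at most $\sigma_n+(1+\alpha)s_{i+1}$. By \eqref{eq:safe}, \eqref{eq:red} and induction, each site on the way is infected no later than its running total. Thus $\tau(y)\le\sigma_n+\mu(y)/w^2$, and $E$ occurs.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:shape}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:delta} and \eqref{eq:lambda0}, there is $c_0=c_0(d)>0$ such that $\lambda_0<1-c_0\rho^{2d}$ for all $\rho\in(0,1/\kappa]$. If $\rho>1/\kappa$ and $\lambda<1$, then $\R$ is finite by Theorem~\ref{thm:sir}(i). In all other cases \eqref{eq:region} implies $\lambda>\lambda_0$. By Proposition~\ref{prop:slow}(i), we may also assume $\lambda>\kappa\rho$.

Proposition~\ref{prop:slow}(ii) then provides $v<1$. Applying \eqref{eq:speed} to capture chains from $0$ gives $\beta(y)\ge(1/v-o(1))\mu(y)$. On $A$, Proposition~\ref{prop:escape} gives $\tau(y)=(1+o(1))\mu(y)$ for $y\in\R$. So there is $c>0$ such that $L(y)\ge c\mu(y)$ for all but finitely many $y\in\R$. A captured site has $D(y)>L(y)$. Since $\sum_ye^{-\rho c\mu(y)}<\infty$, the Borel--Cantelli lemma shows that $\B$ is finite.
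\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Extinction for $\rho>\lambda/\kappa$ follows from Theorem~\ref{thm:sir}(i). Let $\rho<\lambda/\kappa$. With positive probability the epidemic is infinite and $b(\mathfrak b,0)>D(0)$. Then nothing is ever captured, so $P(A)>0$. With Theorem~\ref{thm:main}, this gives (i). As we saw above, $\lambda>\lambda_0$ in this case. So (ii) follows from Propositions~\ref{prop:slow} and~\ref{prop:escape}.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}

Fix $\lambda\ne1$. In this section $c$ and $C$ depend only on $d$ and $\lambda$. Let $\nu$ be the time constant of first-passage percolation with exponential weights of rate $1$. Choose $\eta\in(0,1)$ so that
\begin{equation}\label{eq:eta}
(1+2\eta)\min(1,1/\lambda)<(1-\eta)\max(1,1/\lambda).
\end{equation}

\subsection{A good event}

For large $n$ and a large even constant $C_1$, put
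\[
h=\lceil\log^2n\rceil,\qquad\ell=h^3,\qquad M=C_1\ell,\qquad H=2Mh.
\]
Let $Z=\{x\colon D(x)\le4H\}$. Call a site \emph{clear} if its $\ell^\infty$-distance from $Z$ exceeds $3h$. Write $\Delta_k=[-k,k]^d$. Let $G_n$ be the event that the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item The origin is clear and $b(\mathfrak b,0)\le h$. On all edges in $\Delta_{3n}$ we have $r,b\le h$.
\item For each $x\in\Delta_{2n}$, the box $x+\Delta_{2M}$ contains at most $h$ sites of $Z$.
\item Let $x\in\Delta_{2n}$ and $\ell\le\nu(y-x)\le2\ell$. For each of the weights $b$ and $\lambda r$, the least weight of a lattice path from $x$ to $y$ differs from $\nu(y-x)$ by at most $\eta\nu(y-x)$. It is attained by a path of at most $M/2$ steps.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $n\to\infty$ and $\rho\le(\log n)^{-6d-9}$, then $P(G_n)\to1$.
\end{lemma}

\begin{proof}
The expected number of sites of $Z$ in $\Delta_{2M}$ is at most $C\rho(\log n)^{6d+8}$, which tends to $0$. So the origin is clear with high probability, and a given box violates (G2) with probability at most $2^{-h}$. A given edge violates (G1) with probability at most $Ce^{-ch}$.

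Passage times from a fixed source have the same law for directed and undirected weights. By Kesten's concentration inequality \cite{kesten93} and the convergence of the means, a given pair violates the first part of (G3) with probability at most $Ce^{-c\sqrt\ell}$. Some self-avoiding path of $M/2$ steps from $x$ has weight at most $4\ell$ with probability at most $(16de\ell/M)^{M/2}\le2^{-M/2}$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:route}
For large $n$, the following hold on $G_n$ for every $x\in\Delta_{2n}$.
\begin{enumerate}[label=(\roman*)]
\item A path from $x$ that reaches $\nu$-distance $2\ell$ contains a clear site $y$ with $\ell\le\nu(y-x)\le2\ell$.
\item If $x$ and $y$ are clear and $\nu(y-x)\le2\ell$, there is a path from $x$ to $y$ that avoids $Z$ and has at most $M$ steps. If also $\nu(y-x)\ge\ell$, then for either of the weights $b$ and $\lambda r$ it can be chosen with weight at most $(1+2\eta)\nu(y-x)$.
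\end{enumerate}
\end{lemma}

\begin{proof}
By (G2), the sites near $x$ that are not clear lie in at most $h$ cubes of diameter $6h$. Their $\nu$-distances from $x$ lie in $h$ intervals of length $Ch$. Since $h^2=o(\ell)$, this gives (i).

For (ii), surround each site of $Z\cap(x+\Delta_{2M})$ by the cube of diameter $2$ centered at it. Whenever two boxes meet, replace them by the smallest box containing both. We end with disjoint boxes whose $\ell^\infty$-diameters sum to at most $2h$. These boxes miss $x$ and $y$, and the sites of $Z$ in question lie in their interiors.

Start with the path from (G3), or with a shortest lattice path if $\nu(y-x)<\ell$. For each box in turn, replace the part between the first and last visits by a path in the surface of the box. This adds at most $Ch$ steps. By (G1) it adds weight at most $Ch^2=o(\ell)$.
\end{proof}

\subsection{Sites that stay red for a long time}

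Let $N(x)$ be the set of sites joined to $x$ by a path of at most $M$ steps that avoids $Z$.

\begin{lemma}\label{lem:dichotomy}
On $G_n$, let $x\in\R\cap\Delta_{2n}$ be clear with $L(x)>2H$. Then each $y\in N(x)$ satisfies
\[
|\tau(y)-\tau(x)|\le H/2,\qquad\beta(y)>\tau(x)+H,\qquad\tau(y)+D(y)>\tau(x)+3H.
\]
\end{lemma}

\begin{proof}
Let $x=y_0,\dots,y_k=y$ avoid $Z$, with $k\le M$. Let $j\ge1$ be the first index with $\beta(y_j)\le\tau(x)+H$, or $j=k+1$ if there is none.

For $i<j$, induction and \eqref{eq:red} give $\tau(y_i)\le\tau(x)+ih$. Applying \eqref{eq:red} to the reversed edges then gives $\tau(y_{i-1})\le\tau(y_i)+h$. So $|\tau(y_i)-\tau(x)|\le Mh=H/2$. Since $y_i\notin Z$, also $\tau(y_i)+D(y_i)>\tau(x)+3H$.

If $j\le k$, apply \eqref{eq:blue} along $y_j,y_{j-1},\dots,y_0$. This gives $\beta(x)\le\tau(x)+3H/2$, contrary to our assumption. So $j=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
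We start with (i), so $\lambda>1$. Put $n=\lceil\rho^{-2}\rceil$ and $m=\rho^{-1/(d+2)}$. With probability tending to one, $G_n$ holds and
\begin{equation}\label{eq:maxD}
D(x)\le C\rho^{-1}\log(1/\rho)\qquad\text{for all }x\in\Delta_{3n}.
\end{equation}

We claim that, with probability tending to one, every $x\in\B$ with $m\le\nu(x)\le2m$ has $L(x)>2H$. To see this, run CE with the same variables $r$ and $b$. If red is finite in CE, the two processes agree forever with probability tending to one. If red is infinite in CE, use Propositions~\ref{prop:slow} and~\ref{prop:escape} with $\rho=0$ and $\mu=\nu/\lambda$. For large $m$, all sites with $m\le\nu(x)\le2m$ have $\tau(x)\le2m$ and $L(x)\ge cm>2H$ in CE. Moreover, CE infects at most $Cm^d$ sites by time $3m$. The probability that one of these has $D\le3m$ is at most $Cm^{d+1}\rho$, which tends to $0$. If none does, the two processes agree until time $3m$. This proves the claim.

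Now take a capture chain from $0$ to a site $y$ with $\nu(y)>2m$. By Lemma~\ref{lem:route}(i), it contains a clear site $x_0$ with $m\le\nu(x_0)\le2m$. Then $L(x_0)>2H$. Given $x_i$ with $\nu(y-x_i)>2\ell$, choose a later clear site $x_{i+1}$ on the chain with $\nu_i:=\nu(x_{i+1}-x_i)\in[\ell,2\ell]$.

Suppose that $L(x_i)>2H$. The path from Lemma~\ref{lem:route}(ii) for the weights $\lambda r$ lies in $N(x_i)$ and is open. Its $r$-weight is at most $H/2$. By Lemma~\ref{lem:dichotomy}, none of its sites is captured by time $\tau(x_i)+H$. So \eqref{eq:red} gives
\[
\tau(x_{i+1})-\tau(x_i)\le(1+2\eta)\nu_i/\lambda.
\]
By (G3), $\beta(x_{i+1})-\beta(x_i)\ge(1-\eta)\nu_i$. With \eqref{eq:eta}, we get $L(x_{i+1})\ge L(x_i)+c\ell$. Captured sites have $L<D$. So by \eqref{eq:maxD}, the construction stops while $i\ell\le C\rho^{-1}\log(1/\rho)$, and in particular before it leaves $\Delta_{2n}$. This bounds $\nu(y)$ and proves (i).

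We turn to (ii), so $\lambda<1$. Put $n=\lfloor\exp(\rho^{-1/(6d+9)})\rfloor$ and work on $G_n$. We show that $L(x)\le2H$ for each clear $x\in\R$ whose chain of infections from $0$ stays in $\Delta_n$. We use induction on the length of this chain. Suppose that $L(x)>2H$.

If $\nu(x)\le2\ell$, then $0\in N(x)$ by Lemma~\ref{lem:route}(ii). But $\beta(0)\le h$ by (G1), which contradicts Lemma~\ref{lem:dichotomy}.

Otherwise the chain contains a clear site $x'$ with $\nu':=\nu(x-x')\in[\ell,2\ell]$. By induction $L(x')\le2H$, and by (G3) we have $\tau(x)-\tau(x')\ge(1-\eta)\nu'/\lambda$. Let $\gamma$ be the path from $x'$ to $x$ given by Lemma~\ref{lem:route}(ii) for the weights $b$. By \eqref{eq:eta},
\[
\beta(x')+b(\gamma)\le\tau(x')+2H+(1+2\eta)\nu'\le\tau(x)+2H.
\]
The path $\gamma$ lies in $N(x)$. By Lemma~\ref{lem:dichotomy}, all its sites are infected before time $\beta(x')$, and none dies by time $\tau(x)+3H$. So \eqref{eq:blue} gives $\beta(x)\le\beta(x')+b(\gamma)\le\tau(x)+2H$. This is again a contradiction.

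On $A$, some chain of infections reaches the boundary of $\Delta_n$. Stop it there. By Lemma~\ref{lem:route}(i), it contains a clear site within $\nu$-distance $2\ell$ of its endpoint. That site is captured. Hence $\rad\B\ge n/2\ge\exp(\rho^{-a})$ for small $\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

Let $\UU$ be the infinite cluster of an independent bond percolation on $\Z^2$ with parameter $2/3$. Then $P(0\in\UU)>0$ by \cite{kesten80}. By Theorem~\ref{thm:range}(ii), it suffices to prove the following.

\begin{lemma}
If $d$ is large, then $P(A)\ge P(0\in\UU)$ for all $\lambda\ge1/2$ and $\rho\in(0,1]$.
\end{lemma}

\begin{proof}
Let $j(u)$ be the number of neighbors of $u\in\Z^2$ that lie in $\UU$. For each finite $S\subset\Z^2$,
\begin{equation}\label{eq:identity}
E\Big[\mathbf 1\{S\cap\UU=\emptyset\}\prod_{u\in S}3^{j(u)}\Big]=1.
\end{equation}
Indeed, let $\UU_S$ be the set of vertices joined to infinity by percolation paths avoiding $S$. It is independent of the edges that touch $S$. We have $S\cap\UU=\emptyset$ exactly when all edges between $S$ and $\UU_S$ are closed, and then $\UU=\UU_S$. Conditioning on $\UU_S$ gives \eqref{eq:identity}.

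Put $m=2(d-2)$. Consider two independent counting processes. The first jumps from $n$ to $n+1$ at rate $(m+1-n)^+/2$. The second jumps from $k$ to $k+1$ at rate $k+6$. Started from $n\ge k$, let $V(n,k)$ be the probability that they meet before an independent exponential time of rate $1/2$. Then $V(n,n)=1$, and $V$ is nonincreasing in $n$ and nondecreasing in $k$. For $k<n$,
\begin{multline}\label{eq:V}
(k+6)\big(V(n,k+1)-V(n,k)\big)\\
+\tfrac12(m+1-n)^+\big(V(n+1,k)-V(n,k)\big)-\tfrac12V(n,k)=0.
\end{multline}
As $m\to\infty$, the first process passes any fixed level in a time that tends to $0$. The second does not depend on $m$ and does not explode. So $V(1,0)\to0$. Take $d$ so large that $V(1,0)\le3^{-4}$.

For $u\in\Z^2$, let $n_u$ count the sites of the fiber $\{u\}\times\Z^{d-2}$ that are not white at time $t$. Let $k_u$ count those that are blue or dead. Put $S_t=\{u\colon n_u>0\}$ and
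\[
W_t=\mathbf 1\{S_t\cap\UU=\emptyset\}\prod_{u\in S_t,\ j(u)\ge1}3^{j(u)}V(n_u,k_u).
\]
We claim that $W$ is a supermartingale given $\UU$. Suppose that $W_t>0$. Each transition changes one fiber, and the first infection in a fiber does not increase $W$. Consider a red site in a fiber with $j(u)\ge1$. It has at most $k_u$ blue neighbors in its fiber and at most five outside, counting $\mathfrak b$. So it is captured or dies at rate at most $k_u+6$. It infects sites of its own fiber at rate at least $(m+1-n_u)^+/2$. It infects a fiber over $\UU$, sending $W$ to $0$, at rate at least $1/2$. All other infections can only decrease $W$. The claim now follows from \eqref{eq:V}.

On $A^c$ no red sites remain in the end, so every factor $V$ equals $1$. By \eqref{eq:identity}, the independence of $\UU$, and Fatou's lemma,
\[
P(A^c)=E[W_\infty;A^c]\le E[W_0]\le P(0\notin\UU).\qedhere
\]
\end{proof}

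\begin{thebibliography}{99}

\bibitem{aek} G.~Amir, D.~Elboim and G.~Kozma. No coexistence in the two-type Richardson model when one side is stronger than the other. arXiv:2611.30382, 2026.

\bibitem{acs} E.~D. Andjel, N.~Chabot and E.~Saada. A shape theorem for an epidemic model in dimension $d\ge3$. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 12:917--953, 2015.

\bibitem{conversion} E.~Bailey, E.~Beckman, S.~Hern\'andez-Torres, M.~Junge, A.~Kumar, A.~Lee, D.~Li, tahda queer, A.~Raufov, L.~Reeves and O.~Rondel. Chase-escape with conversion as a multiple sclerosis lesion model. arXiv:2507.21235, 2025.

\bibitem{ced} E.~Beckman, K.~Cook, N.~Eikmeier, S.~Hern\'andez-Torres and M.~Junge. Chase-escape with death on trees. \emph{Ann. Probab.} 49:2530--2547, 2021.

\bibitem{bgs} J.~van den Berg, G.~R. Grimmett and R.~B. Schinazi. Dependent random graphs and spatial epidemics. \emph{Ann. Appl. Probab.} 8:317--336, 1998.

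\bibitem{bk} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3:56--80, 1993.

\bibitem{cd} J.~T. Cox and R.~Durrett. Limit theorems for the spread of epidemics and forest fires. \emph{Stochastic Process. Appl.} 30:171--191, 1988.

\bibitem{djt} R.~Durrett, M.~Junge and S.~Tang. Coexistence in chase-escape. \emph{Electron. Commun. Probab.} 25, no.~22, 2020.

\bibitem{hp} O.~H\"aggstr\"om and R.~Pemantle. Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. \emph{Stochastic Process. Appl.} 90:207--222, 2000.

\bibitem{distance} S.~Hern\'andez-Torres, M.~Junge, N.~Ray and N.~Ray. Distance-dependent chase-escape on trees. arXiv:2209.09876, 2022.

\bibitem{kesten80} H.~Kesten. The critical probability of bond percolation on the square lattice equals $1/2$. \emph{Comm. Math. Phys.} 74:41--59, 1980.

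\bibitem{kesten86} H.~Kesten. Aspects of first passage percolation. In \emph{Lecture Notes in Math.} 1180, pages 125--264. Springer, 1986.

\bibitem{kesten93} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} 3:296--338, 1993.

\bibitem{kordzakhia} G.~Kordzakhia. The escape model on a homogeneous tree. \emph{Electron. Commun. Probab.} 10:113--124, 2005.

\bibitem{kortchemski} I.~Kortchemski. A predator-prey SIR type dynamics on large complete graphs with three phase transitions. \emph{Stochastic Process. Appl.} 125:886--917, 2015.

\bibitem{kgd} A.~Kumar, P.~Grassberger and D.~Dhar. Chase-escape percolation on the 2D square lattice. \emph{Physica A} 577:126072, 2021.

\bibitem{kuulasmaa} K.~Kuulasmaa. The spatial general epidemic and locally dependent random graphs. \emph{J. Appl. Probab.} 19:745--758, 1982.

\bibitem{tkl} S.~Tang, G.~Kordzakhia and S.~P. Lalley. Phase transition for the chase-escape model on 2D lattices. arXiv:1807.08387, 2018.

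\end{thebibliography}

\end{document}
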